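\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\rm(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\InOut}[2]{\mbox{}\par\smallskip\noindent Input: #1\par
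\smallskip\noindent Output: #2\par\smallskip}

\begin{document}

\title{Enumerating Extensions of $p$-Adic Fields with a Given Galois Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a fixed $p$-adic field and $G$ a permutation group of degree $n$.
We give an algorithm that counts the $G$-extensions of $K$ above a given Kummer layer and
constructs defining polynomials for any one of them. Its running time is quasi-polynomial in $n$
and the index of the largest normal $p$-subgroup of $G$. For $p$-groups it counts and samples all
$G$-extensions. For general $G$ the Kummer layer is found by solving one NP search problem.
We show that this cannot be avoided: deciding whether $G$ is a Galois group over $K$ is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}

A $p$-adic field $K$ has finitely many extensions of degree $n$, and each determines a permutation
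group of degree $n$, the Galois group of its normal closure. One would like to go in the other
direction: given the group $G$, to say how often it occurs and to write down the polynomials.

When $G$ is abelian this is the existence theorem of local class field theory, which was made
constructive by Pauli \cite{Pau06} and Monge \cite{Mon14}. For $p$-groups, Shafarevich \cite{Sha47}
counted the extensions when $\mu_p\not\subset K$, and Yamagishi \cite{Yam95} expressed their number
in the remaining case by sums over the subgroups of $G$ and their characters. For odd $p$ the
presentation of the absolute Galois group by Jannsen and Wingberg \cite{JW82} turns the question into
one about relations in $G$, which was studied by Roe \cite{Roe19}. These non-abelian methods do not
produce polynomials.

Polynomials are obtained by prescribing ramification instead. Building on Krasner \cite{Kra66},
Pauli and Roblot \cite{PR01} listed the extensions of given degree and discriminant, and Pauli and
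Sinclair \cite{PS17} those with given ramification polygon and residual polynomials. In tables of
local fields \cite{JR06,GJK25} the Galois groups are attached afterwards, using resolvents and
ramification polygons \cite{GP12,Dor20}. Finding a given group in this way means searching a list
whose length can be exponential in $n$. Constructing the Galois extension itself is no cheaper, since
$|G|$ can be exponential in $n$ as well.

We construct the polynomials directly from the group. Let $m=[G:O_p(G)]$ be the index of the largest
normal $p$-subgroup of $G$ and let $N=nm$. To a $G$-extension we attach its \emph{head}, which is
the part of it that lies in a Kummer extension of an explicit small field $T$. We give a criterion for a
head to come from a $G$-extension and a closed formula for the number of these extensions
(Theorem \ref{thm lift}). Our main result is that defining polynomials of total degree $n$ for any one
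of them can be computed in time $N^{O(\log N)}$ (Theorem \ref{thm main}). A $p$-group has boundedly
many heads. Thus in time $n^{O(\log n)}$ we can count its realizations over $K$ and produce a
uniformly random one (Corollary \ref{cor pgroup}). For other groups the choice of the head is an NP
search problem (Corollary \ref{cor np}), and this difficulty is real: the inverse Galois problem over
every $p$-adic field is NP-hard (Theorem \ref{thm hard}).

The field $K$ is fixed in all running times. We do not obtain a polynomial bound, and the algorithms
have not been implemented.

\subsection*{Overview}
The construction needs the joint Galois action on the roots of many polynomials, with labels that do not
change as polynomials are added. Sections \ref{sec covers} and \ref{sec transport} compute such
actions for $p$-covers of the affine line in characteristic $p$, and Section \ref{sec galois} carries
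this over to $K$. In Section \ref{sec heads} we introduce heads and count the extensions above them.
Section \ref{sec construct} contains the main algorithm, Section \ref{sec hard} the hardness result, and
Section \ref{sec ex} two examples.

\subsection*{Notation}
Throughout, $K$ is an extension of $\Q_p$ of degree $d$ with uniformizer $\pi$, and implied constants
may depend on $K$. The absolute Galois group of a field $L$ is $G_L$, and $\mu$ is the group of all
roots of unity of $p$-power order. A \emph{$G$-extension} of $K$ is a continuous surjection $G_K\to G$.
If $G\le S_n$, it defines an \'etale algebra of degree $n$, which is a field when $G$ is transitive.
The Frattini subgroup of $Q$ is $\Phi(Q)$.

We use local duality and the Euler characteristic formula \cite[Chapter VII]{NSW08}: for a finite
$G_K$-module $A$ of $p$-power order, $H^2(K,A)$ is dual to $\Hom_{G_K}(A,\mu)$, and the group of
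cocycles has order
\begin{equation}\label{eq euler}
|Z^1(K,A)|=|A|^{d+1}\,|H^2(K,A)|.
\end{equation}
Groups are given by generators. Extensions of local fields are given by an Eisenstein polynomial over an
unramified extension, to the precision required by Krasner's bound. We use the standard polynomial
time algorithms for factoring over local fields \cite{CG00,Pau01}, which also give composita and
automorphisms, and for solvable permutation groups \cite{Ser03}. They are deterministic because $p$ is fixed.

\section{Unipotent Covers}\label{sec covers}

We describe $p$-covers in characteristic $p$ by matrix equations, a form of Witt's
construction \cite{Wit36}. Let $U$ be the group scheme of upper unitriangular $n\times n$ matrices over $\F_p$.
Number the positions above the diagonal $1,\dots,\nu$ so that the distance $w_j$ of position $j$ from
the diagonal is non-decreasing. We write $A_j$ for the entry of $A$ at position $j$ and $E_j$ for the
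corresponding matrix unit. Let $U^{[j]}$ be the quotient of $U$ that retains the first $j$ entries, and
denote images in it by the same superscript. The kernel $\{1+zE_j\}$ of $U^{[j]}\to U^{[j-1]}$ is
central. Elimination along this series lets us compute with subgroups of $U(\F_p)$ in polynomial time.

Let $q$ be a power of $p$, let $R$ be $\F_q[x]$ or $\F_q[x,y]$, and let $A\in U^{[j]}(R)$. Write $f^{(p)}$ for
the entrywise $p$-th power of $f$. The equation $f^{(p)}=Af$ in $U^{[j]}$ defines an \'etale cover of
$\operatorname{Spec}R$, which is a torsor under right multiplication by $U^{[j]}(\F_p)$.

\begin{definition}
For $Q\le U^{[j]}(\F_p)$, a \emph{$Q$-structure} on $A$ is a union $Z$ of components of this cover
that is a $Q$-torsor. We call $A$ \emph{$D$-bounded in $x$} if $\deg_xA_k\le Dw_k$ for all $k\le j$.
\end{definition}

The fiber $Z(a)$ over an $\F_q$-point $a$ is a coset $fQ\subset U^{[j]}(\overline\F_p)$. We represent it by
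$f$. Any one fiber determines $Z$.

A polynomial is \emph{reduced} if none of its non-constant monomials is a $p$-th power.
A character $\chi:Q\to\F_p$ turns $Z$ into an Artin--Schreier cover $z^p-z=g_\chi$ with $g_\chi\in R$
reduced. This \emph{polynomial of $\chi$} is unique up to a constant of trace zero, which we
disregard. With $\Tr=\Tr_{\F_q/\F_p}$ we have
\begin{equation}\label{eq trace}
\Tr g_\chi(a)=\chi\bigl(f^{-1}f^{(q)}\bigr)\qquad\text{for }f\in Z(a).
\end{equation}
If $g_\chi=0$, then $Z$ is a disjoint union of $(\ker\chi)$-structures. If all $g_\chi$ vanish, it is a
disjoint union of $\Phi(Q)$-structures.

\begin{lemma}\label{lem degree}
If $A$ is $D$-bounded in $x$ and $\chi$ factors through $Q^{[k]}$, then $\deg_xg_\chi\le Dw_k$.
The same holds for $y$.
\end{lemma}

\begin{proof}
We may assume $j=k$. Suppose that $g=g_\chi$ has leading term $c(y)x^e$ with $e>Dw_k$. Extend
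$v=-\deg_x$ to an algebraic closure $C$ of $\F_q(x,y)$, and let $C'$ be the henselization of
$C(u,u')$ for the Gauss valuation. Put $x'=x(1+x^{-e}u)$, $y'=y(1+x^{-e}u')$, and $A'=A(x',y')$.

Choose $f$ over $C$ with $f^{(p)}=Af$. Induction on $i$ gives $v(f_i)\ge -Dw_i/p$. As
$v(A'_i-A_i)\ge e-Dw_i$, the entry of $(f^{(p)})^{-1}A'f$ at position $i\le k$ has valuation at least
$e-Dw_i>0$. By Hensel's Lemma the cover defined by $A'$ splits over $C'$. Hence $g(x',y')-g(x,y)$ has
the form $z^p-z$ with $z\in C'$. This difference is integral, and its residue is the linear form
$e\,c(y)\,u+y\,c'(y)\,u'$, which is non-zero because $g$ is reduced. But a non-zero linear form is not of the
form $z^p-z$ in a rational function field.
\end{proof}

\begin{lemma}\label{lem test}
Let $q\ge(pe)^2$. In time polynomial in $e$ and $\log q$ we can find $S\subset\F_q$ with $0\in S$ such
that a reduced polynomial $g$ of degree at most $e$ in each variable is determined, by linear algebra,
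from the values of $\Tr g$ on $S$, respectively on $S\times S$.
\end{lemma}

\begin{proof}
Let $\lambda(a)=(1,a,\dots,a^e)\in\F_q^{e+1}$. Start with $S=\{0\}$. As long as there are $a\in S$ and $b$ in a
fixed $\F_p$-basis of $\F_q$ with $\lambda(a+b)$ outside the $\F_p$-span of $\lambda(S)$, add $a+b$ to $S$.
Translation by $b$ acts linearly on the vectors $\lambda(a)$, so the final span contains $\lambda(\F_q)$.
Thus if $\Tr g$ vanishes on $S\times S$, then it vanishes on $S\times\F_q$, and so on $\F_q^2$.

Write $q=p^M$. As a function on $\F_q^2$, the trace of a term is a sum of $M$ terms whose exponents
arise by cyclic shifts of $M$ base $p$ digits. The exponents in $g$ occupy the lowest $M/2$ digits, and each
non-constant monomial has an exponent with non-zero lowest digit. A non-trivial shift cannot
take one such monomial to another. So there is no cancellation, and $g$ is a constant of trace zero.
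\end{proof}

\section{Transport Along the Line}\label{sec transport}

Let $Z$ be a $Q$-structure on a $D$-bounded matrix $A\in U^{[j]}(\F_q[x])$. Given $Z(0)$, we want to find
the other fibers of $Z$. We deform $A$ to a matrix with a smaller group, in such a way that the
group is also smaller in the direction of the deformation. Assume $D\ge p$ and $q\ge(pDn)^2$, and
take $S$ from Lemma \ref{lem test} with $e=Dn$.

The \emph{depth} of a character of $Q$ is the least $k$ such that it factors through $Q^{[k]}$.
Choose a basis $\chi_1,\dots,\chi_h$ of $\Hom(Q,\F_p)$ with distinct depths. If $\chi_i$ has
depth $k$, then $1+E_k\in Q^{[k]}$, and we scale $\chi_i$ so that $\chi_i(1+E_k)=1$. Let $g_1,\dots,g_h$ be the
polynomials of these characters.

\begin{lemma}\label{lem deform}
Let $1\le i\le h$. There are $B\in U^{[j]}(\F_q[x,y])$, $D$-bounded in $x$ and $1$-bounded in $y$,
and a $Q$-structure $Y$ on $B$ such that
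\begin{enumerate}
\item $(B,Y)$ restricts to $(A,Z)$ on the line $y=0$, and
\item on $Y$ the polynomial of $\chi_i$ is $(1-y)g_i(x)$, and that of $\chi_{i'}$ is $g_{i'}(x)$ for $i'\ne i$.
\end{enumerate}
The entry $B_k$ can be computed in polynomial time from $A$, $g_1,\dots,g_h$, $B^{[k-1]}$, and the fibers of
$Y^{[k-1]}$ over $S\times S$.
\end{lemma}

\begin{proof}
Suppose that $B^{[k-1]}$ and $Y^{[k-1]}$ have been constructed, and provisionally set $B_k=A_k$. The preimage
$\widetilde Y$ of $Y^{[k-1]}$ is a $\widetilde Q$-structure on $B^{[k]}$, where
$\widetilde Q=Q^{[k]}\langle1+E_k\rangle$. Adding $g$ to $B_k$ multiplies the solutions by $1+zE_k$ with
$z^p-z=g$. So it adds $g$ to the polynomial of any character $\chi$ of $\widetilde Q$ with $\chi(1+E_k)=1$.

If $\widetilde Q\ne Q^{[k]}$, let $\chi$ be the character of this kind with kernel $Q^{[k]}$ and let $g^*=0$.
If $k$ is the depth of one of $\chi_1,\dots,\chi_h$, let $\chi$ be that character and $g^*$ the polynomial
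required in (b). In all other cases keep $B_k$ and put $Y^{[k]}=\widetilde Y$.

In the first two cases we compute $g_\chi$ from Equation (\ref{eq trace}) and Lemma \ref{lem test}, and add $g^*-g_\chi$
to $B_k$. By Lemma \ref{lem degree} this correction has degree at most $Dw_k$ in $x$ and $w_k$ in $y$. On
the line $y=0$ it is reduced and defines the trivial cover, so it vanishes there after adjusting the constant. In
the second case $\widetilde Y$ is now the required structure. In the first case it splits into $p$
structures with group $Q^{[k]}$, one of which restricts to $Z^{[k]}$.
\end{proof}

\begin{lemma}\label{lem vertical}
In Lemma \ref{lem deform} let $a\in\F_q$ and $k\le j$. Substitute $x=a$ and $y=(u^p-u)/g_i(a)$, or $y=u$
if $g_i(a)=0$. The pullback of $Y^{[k]}$ to $\F_{q^p}[u]$ is a disjoint union of
$\Phi(Q^{[k]})$-structures on a $p$-bounded matrix, and every $y\in\F_q$ comes from some $u\in\F_{q^p}$.
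\end{lemma}

\begin{proof}
After the substitution each polynomial in Lemma \ref{lem deform} (b) is an element of $\F_q$, possibly
minus $u^p-u$. Every element of $\F_q$ has the form $z^p-z$ with $z\in\F_{q^p}$.
\end{proof}

Hence moving a fiber of $Y^{[k]}$ along a line $x=a$ is an instance of our problem for the group
$\Phi(Q^{[k]})$. We call this a \emph{vertical move}.

\begin{algorithm}[\texttt{Transport}]\label{alg transport}
\InOut{$A\in U^{[j]}(\F_q[x])$, the fiber $Z(0)$ of a $Q$-structure $Z$ on $A$, and $S_0\subset\F_q$.}
{The fibers $Z(a)$ for $a\in S_0$.}
\begin{enumerate}
\item If $Q=1$, solve $f^{(p)}=Af$ entry by entry in $\F_q[x]$ with $f(0)\in Z(0)$, and return the $f(a)$.
\item Compute the fibers of $Z^{[j-1]}$ over $S$ by one recursive call.
\item Lift them to arbitrary solutions $f$ in $U^{[j]}$ and compute $g_1,\dots,g_h$ by Equation (\ref{eq trace}).
\item Put $Z_0=Z$. For $1\le i\le h$:
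\begin{itemize}
\item Apply Lemma \ref{lem deform} to $Z_{i-1}$ and $i$, obtaining $Y_i$. Find the required fibers over
$S\times S$ by vertical moves from the line $y=0$.
\item Let $Z_i$ be the restriction of $Y_i$ to $y=1$. Find $Z_i(0)$ and the fibers of $Z_i^{[j-1]}$ over
$S$ by vertical moves.
\end{itemize}
\item Compute the fibers of $Z_h$ over $S_0$ by a recursive call for the group $\Phi(Q)$.
\item Carry them back to $Z_0$ by vertical moves in $Y_h,\dots,Y_1$, and return the result.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop transport}
Algorithm \ref{alg transport} is correct and takes time $|S_0|\,(nD\log q)^{O(\log n)}$.
\end{proposition}

\begin{proof}
In step (c) the lift $f$ differs from an element of $Z(a)$ by a central element of $U^{[j]}(\F_p)$, which does
not affect $f^{-1}f^{(q)}$. On $Z_i$ the polynomials of $\chi_1,\dots,\chi_i$ vanish and the others are
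unchanged. So $Z_h$ is a union of $\Phi(Q)$-structures, which justifies step (e).

Step (b) leads to a chain of at most $\nu$ calls. Together they make polynomially many further calls, each
for a group $\Phi(Q^{[k]})$ and a $D$-bounded matrix over $\F_q$ or $\F_{q^p}$. The $i$-th iterated
Frattini subgroup of $U(\F_p)$ has zero entries at all positions with $w_k<2^i$. Therefore these further calls are
nested to depth at most $\lceil\log_2n\rceil$. The exponent of $U(\F_p)$ is less than $pn$, so all
matrices that occur are defined over an extension of $\F_q$ of degree $n^{O(1)}$.
\end{proof}

\begin{corollary}\label{cor monodromy}
Let $q$ be any power of $p$, let $A\in U(\F_q[x])$ be $D$-bounded, and let $f_0^{(p)}=A(0)f_0$. The Galois group
$Q\le U(\F_p)$ of the component through $f_0$ can be computed in time $(nD\log q)^{O(\log n)}$.
\end{corollary}

\begin{proof}
A constant extension of degree prime to $p$ does not change this group, so we may assume that $q$ is
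large. Start with $Q=U(\F_p)$ and compute the polynomials of a basis of its characters. If $g_\chi=0$
for some $\chi\ne0$, replace $Q$ by $\ker\chi$ and repeat. Otherwise the Galois group maps onto $Q/\Phi(Q)$ and so equals $Q$.
\end{proof}

\section{Galois Actions}\label{sec galois}

Let $T/K$ be a finite Galois extension containing $\mu_p$, let $\cN$ be the maximal pro-$p$ extension of $T$,
and fix a bound $b\ge[T:K]$.

\begin{proposition}\label{prop galois}
To every extension $L/K$ of degree at most $b$ that embeds in $\cN$ we can attach a $G_K$-set
$\Omega(L)\cong\Hom_K(L,\overline K)$ such that, for any $L_1,\dots,L_c$ of this kind, the image of $G_K$ in
$\prod_i\Sym\Omega(L_i)$ can be computed in time $(bc)^{O(\log bc)}$.
\end{proposition}

We pass to characteristic $p$ by a theorem of Deligne \cite{Del84}. If the valuation rings of two
local fields $F$ and $F'$ are isomorphic modulo the $e$-th powers of the maximal ideals, then
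$G_F/G_F^e\cong G_{F'}/G_{F'}^e$, where superscripts refer to the upper numbering. Unramified extensions
correspond to each other. An extension on which $G_F^e$ acts trivially, given by an Eisenstein polynomial
$x^n+\pi_F\sum a_ix^i$, corresponds to the one whose $a_i$ have the same classes modulo the $e$-th power.

\begin{lemma}\label{lem close}
We can construct a totally ramified extension $K'/K$ of degree $b^{O(1)}$ such that $K'\cap\cN=K$ and
$G_{K'}^{e'}$, where $e'=v_{K'}(p)$, acts trivially on all extensions of $K$ of degree at most $b$.
\end{lemma}

\begin{proof}
Let $l$ be the least prime not dividing $p[T:K]$. Put
\[
\varpi=\pi^{1/l},\quad K_1=K(\varpi),\quad u=\varpi(1+\varpi),\quad j=\lceil2\log_pb\rceil,\quad K'=K_1(u^{1/p^j}).
\]
Then $K_1\cap\cN=K$. Suppose that $K'\cap\cN K_1$ has degree $p^i>1$ over $K_1$. The norm of $u^{1/p^j}$ to this field is
$u^{1/p^i}$ times an element of $\mu\subset\cN$. So $u^{1/p}\in\cN K_1$, and the Kummer class of $u$ is
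inflated from $\Gal(\cN K_1/K_1)=\Gal(\cN/K)$. Thus $u$, and with it $1+\varpi$, lies in
$K^\times K_1^{\times p}$. This is impossible, because principal units of $K$ and $p$-th powers of
principal units of $K_1$ are congruent to $1$ modulo $\varpi^2$.

Let $e=v_{K_1}(p)$. A totally ramified extension of degree $n$ whose ramification polygon has the points
$(p^{s_i},J_i)$ has Hasse--Herbrand function $\phi(\lambda)=\min_i(J_i+\lambda p^{s_i})/n$, see
\cite[Section 3]{PS17}. The slopes are at most $J_0$ in absolute value, and $J_0\le n\,v(n)$ by Ore's conditions. So over $K_1$
the upper breaks of extensions of degree at most $b$ are at most $2e\log_pb$. For $K'/K_1$ the formula gives
$\phi(e')=e\min_i(j-i+p^i)=e(j+1)>2e\log_pb$. As $G_{K'}^{e'}\subset G_{K_1}^{\phi(e')}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop galois}]
Let $X=\kappa((t))$, where $\kappa$ is the residue field of $K$, and let $L^\flat/X$ correspond to $LK'/K'$. By
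Lemma \ref{lem close} it suffices to prove the statement for the fields $L^\flat$ and the group $G_X$. Their
discriminant exponents are $b^{O(1)}$. Choose a tame Galois extension $X_1=\F_q((1/x))$ of $X$ of degree
$b^{O(1)}$, with $1/x$ a root of $t$, that contains the tame part of $T^\flat$. Then
$\Delta=\Gal(X_1/X)$ preserves $\F_q[x]$ and the ideal $(x)$, and $\cL=L^\flat\otimes_XX_1$ is split by a
$p$-extension of $X_1$. We compute the Katz--Gabber extension \cite{Kat86} of $\cL$ to the affine line.

Write each factor of $\cL$ as a tower of Artin--Schreier extensions with generators $z_1,z_2,\dots$, whose
poles are bounded in terms of the different. Order the monomials $\prod z_i^{a_i}$, $0\le a_i<p$,
lexicographically. They form a basis $\beta$ of $\cL$ with $\beta^{(p)}=A\beta$, where $A$ is unitriangular and
$A_k$ has a pole of order at most $Dw_k$ with $D=b^{O(1)}$. For $k=1,2,\dots$ let $a$ be the part of $A_k$ in
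$x^{-1}\F_q[[x^{-1}]]$, and replace $\beta$ by $(1+\sum_{i\ge0}a^{p^i}E_k)\beta$. This removes $a$, and preserves the
earlier entries and the pole bounds. Each step loses at most $Db$ digits of precision. So in polynomial time we reach
a $D$-bounded $A\in U(\F_q[x])$.

Let $\widetilde R\subset X^{\rm sep}$ be the union of the connected \'etale Galois $p$-covers of $\F_q[x]$. It is stable
under $G_X$. A non-trivial Artin--Schreier cover of $\F_q[x]$ stays non-trivial over $X_1$, so $G_{X_1}$ maps onto
$\Gal(\widetilde R/\F_q[x])$, and $\widetilde R\cap X_1=\F_q[x]$. The matrix with the columns $\sigma(\beta)$,
$\sigma\in\Hom_{X_1}(\cL,X^{\rm sep})$, is the product of a solution $f\in U(\widetilde R)$ of $f^{(p)}=Af$ and an
invertible matrix over $\F_p$. Hence the $\F_q[x]$-span of $\beta$ is
\[
\cB=\{z\in\cL:\sigma(z)\in\widetilde R\text{ for all }\sigma\}.
\]
So $\cB$ is an \'etale $\F_q[x]$-algebra on which $\Delta$ acts. Its structure constants and the matrices
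of this action are polynomials, and we obtain them exactly from approximations.

Fix an $\F_q$-homomorphism $\varepsilon:\widetilde R\to\overline\F_p$ with $\varepsilon(x)=0$, and put
$\Omega(L)=\Hom_{\F_q}(\cB/x\cB,\overline\F_p)$. We give it the action coming from the bijection
$\sigma\mapsto\varepsilon\sigma$. For several fields apply Corollary \ref{cor monodromy} to the block diagonal matrix formed
from their matrices $A$. The image of $G_{X_1}$ is then $f_0Qf_0^{-1}$, acting on the vectors $\omega(\beta)$ with
$\omega\in\Omega(L_i)$.

Finally let $\delta\in\Delta$, and let $\tau$ be a power of the Frobenius automorphism of $\overline\F_p$ that agrees with $\delta$ on
$\F_q$. For a lift $\tilde\delta\in G_X$, the maps $\varepsilon\tilde\delta$ and $\tau\varepsilon$ agree on
$\F_q[x]$. After changing $\tilde\delta$ by an element of $G_{X_1}$ they are equal. This lift acts on every
$\Omega(L_i)$ by $\omega\mapsto\tau\omega\delta^{-1}$. These permutations and the image of $G_{X_1}$ generate the image of $G_X$.
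\end{proof}

\section{Heads}\label{sec heads}

Let $G$ be a finite group, $m=[G:O_p(G)]$, and $e$ the prime-to-$p$ part of $m$. From now on $T$ is the unramified extension of
degree $m$ of $K(\mu_{2pe},\pi^{1/e})$. It is Galois of degree $O(m^3)$ over $K$ and contains every tame Galois extension of
degree $m$. A $G$-extension $\rho$ maps wild inertia into $O_p(G)$, so $\rho(G_T)$ is a normal $p$-subgroup of $G$.

Let $p^s=|\mu\cap T|$. Then $p^s>2$, and $p^s$ is bounded in terms of $K$ because $T/K(\mu_{2p})$ is tame. For a $p$-group or pro-$p$ group $P$ we put
\[
P_1=P,\qquad P_{k+1}=P_k^{p^s}[P,P_k].
\]

\begin{definition}
A \emph{head} for $G$ is a pair $(P,\rho_2)$, where $P$ is a normal $p$-subgroup of $G$ and $\rho_2:G_K\to G/P_2$ is a
surjection with $\rho_2(G_T)=P/P_2$. It is \emph{admissible} if $\rho_2$ lifts to a homomorphism $G_K\to G/P_3$.
\end{definition}

A $G$-extension $\rho$ has the head given by $P=\rho(G_T)$. Since $P_2\subset\Phi(P)$, the
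$G$-extensions with head $(P,\rho_2)$ are exactly the lifts of $\rho_2$ to $G$.

Fix a head. For $k\ge2$ the groups $A_k=P_k/P_{k+1}$ and $B_k=P_k/P_{k+2}$ are abelian and centralized by $P_2$, so they
are $G_K$-modules through $\rho_2$. The next lemma is a dual form of the surjectivity statement that underlies the
classification of Demushkin groups \cite{Lab67}.

\begin{lemma}\label{lem h2}
For $k\ge2$ the map $H^2(K,B_k)\to H^2(K,A_k)$ is an isomorphism.
\end{lemma}

\begin{proof}
By duality we must show that every equivariant homomorphism $\psi:B_k\to\mu$ kills $P_{k+1}$. This is clear if the image of
$\psi$ lies in $T$. Otherwise we replace $\psi$ by a multiple whose image has order $p^{s+1}$, and identify the image with $\Z/p^{s+1}\Z$.
Then $P$ acts on it by $1+p^s\theta$ for a non-zero character $\theta:P\to\F_p$.

Let $\mathfrak g_i=(P_i/P_{i+1})\otimes\F_p$. Commutators and the map $\Pi:\mathfrak g_i\to\mathfrak g_{i+1}$ induced by $p^s$-th powers make
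$\bigoplus\mathfrak g_i$ a Lie algebra over $\F_p[\Pi]$, because $p$ divides $\binom{p^s}{2}$ \cite[Section 2]{Lab67}. We have
$\psi(a^{p^s})=p^s\psi(a)$ and $\psi([g,a])=p^s\theta(g)\psi(a)$ for $a\in P_k$, $g\in P$. So $\alpha_k=\psi\bmod p$ and
$\alpha_{k+1}=\psi/p^s$ are linear forms on $\mathfrak g_k$ and $\mathfrak g_{k+1}$, and for $i=k$
\begin{equation}\label{eq alpha}
\alpha_{i+1}(\Pi a)=\alpha_i(a),\qquad\alpha_{i+1}([g,a])=\theta(g)\alpha_i(a)
\qquad(g\in\mathfrak g_1,\ a\in\mathfrak g_i).
\end{equation}
Define $\alpha_i$ for $i<k$ by the first equation. The second then passes from $i$ to $i-1$, since
\[
\alpha_i([g,a])=\alpha_{i+1}([g,\Pi a])=\theta(g)\alpha_i(\Pi a)=\theta(g)\alpha_{i-1}(a).
\]
For $i=1$ and $a=g$ we get $\theta(g)\alpha_1(g)=0$. The elements outside $\ker\theta$ span $\mathfrak g_1$, so $\alpha_1=0$.
As $\mathfrak g_{i+1}$ is spanned by the $\Pi a$ and $[g,a]$, Equation (\ref{eq alpha}) gives $\alpha_k=0$. This contradicts the surjectivity of $\psi$.
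\end{proof}

For $k\ge2$ we call a lift $\rho_k:G_K\to G/P_k$ of $\rho_2$ \emph{admissible} if it lifts to $G/P_{k+1}$.

\begin{theorem}\label{thm lift}
Let $(P,\rho_2)$ be a head.
\begin{enumerate}
\item An admissible $\rho_k$ has exactly $|A_k|^{d+1}|H^2(K,A_k)|/|H^2(K,A_{k+1})|$ admissible lifts $\rho_{k+1}$.
\item There is a $G$-extension with this head if and only if the head is admissible. In that case the number of these extensions is
\[
c(P,\rho_2)=|P_2|^{d+1}\,\bigl|\Hom_{G_K}(P_2/P_3,\mu)\bigr|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The obstruction to lifting $\rho_k$ to $G/P_{k+2}$ lies in $H^2(K,B_k)$. Its image in $H^2(K,A_k)$ is zero, so it vanishes by
Lemma \ref{lem h2}. Thus there are $|Z^1(K,B_k)|$ such lifts, and $|Z^1(K,A_{k+1})|$ of them lie above each admissible $\rho_{k+1}$.
Equation (\ref{eq euler}) and Lemma \ref{lem h2} give (a). Multiplying over all $k\ge2$ gives (b).
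\end{proof}

\section{Constructing Defining Polynomials}\label{sec construct}

Now let $G\le S_n$ and $N=nm$. The quotients $G/P_k$ need not have faithful actions of small degree, so we cannot
represent $\rho_k$ by its own polynomial. Instead we maintain a list of small fields whose joint splitting field contains
the field of $\rho_k$.

A \emph{list} is a sequence of fields as in Proposition \ref{prop galois} that includes $T$. Let $H$ be the image of $G_K$ in
$\prod\Sym\Omega(L)$, taken over the list, and let $J$ be the kernel of $G_K\to H$. An open subgroup of $G_K$ is \emph{listed} if it is the
stabilizer of a point of some $\Omega(L)$. A homomorphism or cocycle on a subgroup containing $J$ is \emph{known} if it is trivial on $J$. We
store it as a map on a subgroup of $H$. It remains known when the list grows, because the $G_K$-sets $\Omega(L)$ do not change.

Given a known homomorphism and an extension of its target with abelian kernel, the known lifts are the solutions of linear congruences,
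which we read off from a polycyclic presentation. So we can compute them in polynomial time, as a coset of a finite abelian group.

In the following statements, ``we can extend the list'' means that we add $N^{O(1)}$ fields of degree $N^{O(1)}$, using
polynomial time and polynomially many applications of Proposition \ref{prop galois}. The degrees do not depend on the previous contents of the list, so a bound
$b=N^{O(1)}$ can be fixed at the start.

\begin{lemma}\label{lem list}
Let $W$, $W_1$, and $W_2$ be listed subgroups of index $N^{O(1)}$, with $W\subset G_T$. We can extend the list so that
\begin{enumerate}
\item a given subgroup that contains $W_1\cap W_2$ as a normal subgroup is listed;
\item all homomorphisms $W\to\Z/p^s\Z$ are known, and the kernel of a given character $W\to\F_p$ is listed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $W_1\cap W_2$ belongs to a factor of the tensor product of the two fields. Local Galois groups are solvable, so we reach the
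given subgroup by normal steps of prime index. Each step passes to the fixed field of an automorphism. In each case there are polynomially many
candidates, and Proposition \ref{prop galois} tells us which one has the right stabilizer.

(b) Let $L$ be the field of $W$. Add the fields $L(a^{1/p^s})$ and $L(a^{1/p})$, where $a$ runs through a basis of $L^\times/L^{\times p}$. By Kummer
theory this proves the first claim and lists the kernels of a basis of $\Hom(W,\F_p)$. By (a) we can pass from $\ker\chi$ and
$\ker\chi'$ to $\ker(\chi+\chi')$.
\end{proof}

Let $T_c$ be the unramified extension of $T$ of degree $p^c$, and let $F\in G_T$ be a lift of Frobenius.

\begin{lemma}\label{lem unram}
If $F^{p^c}$ acts trivially on a finite $\F_p[G_{T_c}]$-module $A$, then the restriction map $H^2(T_c,A)\to H^2(T_{c+1},A)$ is zero.
\end{lemma}

\begin{proof}
It is dual to the norm $\sum_{i<p}F^{ip^c}$ on the invariants of $\Hom(A,\mu_p)$, which is multiplication by $p$.
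\end{proof}

Let $P$ be a $p$-group acting faithfully on a set $\Sigma$ of size $N^{O(1)}$, with largest orbit of size $p^r$. Choose equivariant
surjections $\Sigma=\Sigma_r\to\dots\to\Sigma_0$ with fibers of size $1$ or $p$, where $\Sigma_0$ is the set of orbits. Let $C_i$ be the
kernel of the action on $\Sigma_i$. The stabilizer of $\omega\in\Sigma_i$ acts on the fiber over $\omega$ through a character with values in $\F_p$. These
characters embed $C_i/C_{i+1}$ in $\F_p^{\Sigma_i}$. In particular the exponent of $P$ divides $p^r$. We add $T_0,\dots,T_{3r+1}$ to the list.

\begin{lemma}\label{lem onelift}
Let $D$ be normal in $P$ and let $\rho:G_T\to P/D$ be known. We can extend the list and find a known lift
$\tilde\rho:G_{T_{3r}}\to P$ of the restriction of $\rho$, such that $\tilde\rho(F^{p^{3r}})=1$ and the stabilizers under $\tilde\rho$ of all points of
all $\Sigma_i$ are listed.
\end{lemma}

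\begin{proof}
We construct known lifts $\rho^{(i)}:G_{T_{r+2i}}\to P/(D\cap C_i)$ that kill $F^{p^{r+2i}}$ and whose stabilizers on $\Sigma_i$ are listed. For $i=0$
we restrict $\rho$. Suppose that we have $\rho^{(i)}$. The group $(D\cap C_i)/(D\cap C_{i+1})$ is elementary abelian, so by
Lemma \ref{lem unram} there is a lift to $P/(D\cap C_{i+1})$ over $T_{r+2i+1}$. Apply Lemma \ref{lem list} to the stabilizers in
$G_{T_{r+2i+1}}$ of the points of $\Sigma_i$. Then $J$ acts trivially on $\Sigma_{i+1}$ under every such lift, so all of them are known and we can compute
one. Its stabilizers on $\Sigma_{i+1}$ are kernels of characters, so we can list them. It sends $F^{p^{r+2i+1}}$ to an element of
order at most $p$, and we let $\rho^{(i+1)}$ be its restriction to $T_{r+2i+2}$. Restricted stabilizers are listed by Lemma \ref{lem list} (a).
\end{proof}

\begin{proposition}\label{prop closure}
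Let $M'\subset M$ be normal subgroups of $P$ with $M/M'$ abelian, and let $\rho:G_T\to P/M$ be known. We can extend the list so that
every lift of $\rho$ to $P/M'$ is known.
\end{proposition}

\begin{proof}
Put $D_i=M'(M\cap C_i)$, so that $D_0=M$ and $D_r=M'$. Suppose that all lifts to $P/D_i$ are known. If there are none, we are done. Otherwise they form a
torsor under $Z^1(T,M/D_i)$, and we choose $N^{O(1)}$ of them, $\sigma_0,\dots,\sigma_h$, whose differences generate this group.
Put $E=T_{3r}$ and $E'=T_{3r+1}$. Lemma \ref{lem onelift} gives known lifts $\tilde\sigma_0,\dots,\tilde\sigma_h:G_E\to P$. Apply
Lemma \ref{lem list} to the stabilizers in $G_{E'}$ of the points of $\Sigma_i$ under $\tilde\sigma_0$. We claim that now every lift
$\sigma:G_T\to P/D_{i+1}$ of $\rho$ is known.

As $M/D_{i+1}$ is abelian, the lifts of $\rho|_{G_E}$ to $P/D_{i+1}$ form a torsor under $Z^1(E,M/D_{i+1})$. Some affine combination $\sigma'$ of the
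reductions of the $\tilde\sigma_a$ agrees with $\sigma$ modulo $D_i$, and $\sigma'$ is known. So on $G_E$ we have $\sigma=z\sigma'$ for a cocycle $z$ with values in
$D_i/D_{i+1}$. This module is a quotient of
\[
A=(M\cap C_i)/(M\cap C_{i+1})\subset\F_p^{\Sigma_i},
\]
on which we let $G_E$ act through $\tilde\sigma_0$. By Lemma \ref{lem unram}, applied to the kernel of $A\to D_i/D_{i+1}$, the restriction of $z$ to
$G_{E'}$ lifts to a cocycle $\tilde z$ with values in $A$. The coordinate of $\tilde z$ at $\omega\in\Sigma_i$ is a character on the stabilizer
of $\omega$, and so it vanishes on $J$. Hence $\tilde z$, $z$, and $\sigma$ are trivial on $J$.
\end{proof}

The next lemma provides the list with which we start.

\begin{lemma}\label{lem start}
In time $N^{O(\log N)}$ we can compute a list such that, for every normal $p$-subgroup $P$ of $G$, every homomorphism
$\rho:G_K\to G/P_k$ with $k\le3$ and $\rho(G_T)\subset P/P_k$ is known.
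\end{lemma}

\begin{proof}
Let $\cF$ be the free pro-$p$ group of rank $[T:\Q_p]+2$. The maximal abelian quotient of $G_T$ of exponent $p^s$ is isomorphic to $\cF/\cF_2$.
By Lemma \ref{lem list} we can make a surjection $\eta:G_T\to\cF/\cF_2$ known, which settles $k\le2$. The group $\cF/\cF_3$ embeds in the product of its
quotients on two of the generators, so it acts faithfully on $N^{O(1)}$ points with orbits of bounded size. Lemma \ref{lem onelift} gives a known lift
$\tilde\eta:G_E\to\cF/\cF_3$ with $E=T_{3r}$. Apply Lemma \ref{lem list} (b) to $G_E$.

Given $\rho$ with $k=3$, there is a homomorphism $\varphi:\cF/\cF_3\to P/P_3$ such that $\rho$ and $\varphi\tilde\eta$ agree modulo $P_2$ on $G_E$. They differ by a
homomorphism to the central subgroup $P_2/P_3$, whose exponent divides $p^s$. So $\rho$ is known.
\end{proof}

Let $H_0$ be the group of this list. We specify heads as homomorphisms on $H_0$. Admissibility can then be tested by linear algebra.

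\begin{algorithm}[\texttt{ExtensionWithGroup}]\label{alg main}
\InOut{$G\le S_n$, an admissible head $(P,\rho_2)$, and an integer $0\le a<c(P,\rho_2)$.}
{Defining polynomials for the \'etale algebra of the $a$-th $G$-extension with this head.}
\begin{enumerate}
\item Start with the list from Lemma \ref{lem start}.
\item For $k=2,3,\dots$ while $P_k\ne1$:
\begin{itemize}
\item Extend the list so that all lifts of $\rho_k|_{G_T}$ to $P/P_{k+2}$ are known.\hfill[Prop. \ref{prop closure}]
\item Compute the lifts $H\to G/P_{k+2}$ of $\rho_k$. Their reductions modulo $P_{k+1}$ form a coset of an abelian group. Number its
elements $0,\dots,c_k-1$ by means of a cyclic decomposition.
\item Let $\rho_{k+1}$ be the element with number $a\bmod c_k$, and set $a\gets\lfloor a/c_k\rfloor$.
\end{itemize}
\item Let $\rho:G_K\to G$ be the last lift. List the stabilizers in $G_T$ of the points of $\Sigma_1,\dots,\Sigma_r=\{1,\dots,n\}$, and then the
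stabilizers in $G_K$ of the points of $\Sigma_r$.\hfill[Lemma \ref{lem list}]
\item Return the fields of these last stabilizers, one for each orbit of $G$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm main}
Algorithm \ref{alg main} is deterministic and takes time $N^{O(\log N)}$. As $a$ varies, the homomorphism $\rho$ runs exactly once through the
$G$-extensions of $K$ with the given head, and the output defines the \'etale algebra of degree $n$ that belongs to $\rho$.
\end{theorem}

\begin{proof}
Since $J\subset G_T$, a homomorphism on $G_K$ is known as soon as its restriction to $G_T$ is. So step (b) finds all lifts of $\rho_k$ to $G/P_{k+2}$, and
their reductions are exactly the admissible $\rho_{k+1}$. By Theorem \ref{thm lift} the numbers $c_k$ depend only on the head, and their product is
$c(P,\rho_2)$. This gives the bijection. In step (c) the stabilizer of a point in $G_T$ is normal in its stabilizer in $G_K$, so
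Lemma \ref{lem list} applies.

The loop is executed at most $\log_p|P|<n$ times. Hence the list always consists of $N^{O(1)}$ fields of degree $N^{O(1)}$, and
Proposition \ref{prop galois} is applied $N^{O(1)}$ times.
\end{proof}

\begin{corollary}\label{cor pgroup}
Let $G\le S_n$ be a $p$-group. In time $n^{O(\log n)}$ we can compute the number of $G$-extensions of $K$, and defining polynomials for the one with any given
number. If $G$ is transitive and occurs over $K$, then in expected time $n^{O(\log n)}$ we can draw a field uniformly from the
isomorphism classes of extensions of degree $n$ with Galois group $G$.
\end{corollary}

\begin{proof}
Here $T=K(\mu_{2p})$, and $H_0$ has bounded order. If $G$ needs more than $d+2$ generators, there is no $G$-extension. Otherwise there are boundedly many
candidates for $P$, which has index at most $2$, and $G/P_2$ has bounded order. So we can go through all heads and apply Theorems \ref{thm lift}
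and \ref{thm main}. Each isomorphism class of fields arises from the same number $[N_{S_n}(G):C_{S_n}(G)]$ of $G$-extensions, which gives the last claim.
\end{proof}

\begin{corollary}\label{cor np}
For any $G\le S_n$ we can construct an \'etale algebra of degree $n$ over $K$ with Galois group $G$, or show that there is none, in time $N^{O(\log N)}$ and by
solving one NP search problem of size $N^{O(1)}$.
\end{corollary}

\begin{proof}
The search is for a normal $p$-subgroup $P$ and a surjection $H_0\to G/P_3$ that maps the image of $G_T$ onto $P/P_3$. Such data can be checked in polynomial time. By
Lemma \ref{lem start} they exist if and only if there is an admissible head.
\end{proof}

\section{Existence of Extensions}\label{sec hard}

We show that the search in Corollary \ref{cor np} is needed. The groups that we use are intransitive.

\begin{theorem}\label{thm hard}
For every $p$-adic field $K$ it is NP-hard to decide whether a permutation group $G\le S_n$ is a Galois group over $K$, even if $O_p(G)$ has
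class $2$ and $G/O_p(G)$ is abelian of order at most $n$. For odd $p$ the problem is NP-complete.
\end{theorem}

\begin{proof}
For odd $p$ a certificate consists of the images of the generators in the presentation of $G_K$ in \cite{JW82}. One checks that they generate $G$, that the normal
closure of the wild generators is a $p$-group, and that the two relations hold.

For hardness we reduce from coloring a graph with $p^2-1\ge3$ colors, which is NP-complete \cite{GJ79}. Orient the edges, and let $I$ be the set of
all vertices and edges.

Let $f\ge3$ with $f\equiv1\bmod(p-1)$, and put $\F=\F_{p^f}$ and $e=(p^f-1)/(p-1)$. Then $e$ is prime to $p(p-1)$. Let $C$ be cyclic of order $e$, let
$\Delta_0=K^\times/K^{\times(p-1)}$, and let $\Delta=\Delta_0\times C$. There are surjections $\delta:G_K\to\Delta$. For each of them the action of $G_K$ on
$\mu_p$ is given by $\theta\delta$ for exactly one $\theta\in\Theta=\Hom(\Delta_0,\F_p^\times)$.

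As $e>p^{f-1}+1$, a faithful character $\alpha:C\to\F^\times$ defines a simple $\F_p[C]$-module $\F(\alpha)$ with endomorphism ring $\F$, which is not isomorphic
to $\F(\alpha^{-1})$. Choose such characters $\alpha_{\theta,i}$ for $\theta\in\Theta$ and $i\in I$ so that the modules $\F(\alpha_{\theta,i}^{\pm1})$ are pairwise
non-isomorphic. This is possible once $\varphi(e)\ge2f|\Theta||I|$, hence with $p^f=|I|^{O(1)}$. Put $\beta_{\theta,i}=\theta\alpha_{\theta,i}^{-1}$.

Let $\cH_{\theta,i}$ be the group $\F^d\times\F^d\times M_d(\F)$ with the product
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+a\,b'^{\,t}),
\]
on whose three components $\Delta$ acts by $\alpha_{\theta,i}$, $\beta_{\theta,i}$, and $\theta$. Let $\Lambda$ be a two-dimensional $\F_p$-space of scalar matrices in
$M_d(\F)$, let $Z=M_d(\F)^I$, and put
\[
Z_0=\{(c_i)\in Z:\ c_v\in\Lambda\text{ for all vertices }v,\ c_{uv}=c_u-c_v\text{ for all edges }uv\},
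\]
\[
G=\Bigl(\prod_{\theta\in\Theta}\bigl(\textstyle\prod_{i\in I}\cH_{\theta,i}\bigr)/Z_0\Bigr)\rtimes\Delta.
\]
Each condition defining $Z_0$ involves at most three indices. So $G$ embeds in a product of $|\Theta||I|$ groups of order $p^{O(f)}$, each mapping onto $\Delta$.
Their regular representations give a faithful permutation representation of degree $|I|^{O(1)}$, computable in polynomial time.

The groups $Z/Z_0$ are generated by commutators in $O_p(G)$, so they lie in $\Phi(G)$. A homomorphism from $G_K$ to the quotient by them that lifts $\delta$ consists, for each
$(\theta,i)$, of $d$ cocycles with values in $\F(\alpha_{\theta,i}\delta)$ and $d$ cocycles with values in $\F(\beta_{\theta,i}\delta)$. These simple modules are pairwise non-isomorphic, and
$p\nmid|\Delta|$. So the homomorphism is surjective if and only if each $d$-tuple of classes is $\F$-linearly independent. For each of these modules $H^0=H^2=0$, so $H^1$ has dimension
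$d$ over $\F$. Thus each $d$-tuple must be a basis.

The obstruction to lifting to $G$ has one component for each $\theta$, in $H^2(K,(Z/Z_0)(\theta\delta))$. This group is zero unless $\theta\delta$ is the action on $\mu_p$.
For that $\theta$ it is $Z/Z_0$, and up to sign the obstruction is the class of $(c_i)$, where $c_i$ is the matrix of cup products of the two bases with index $(\theta,i)$. By local
duality the cup product is a perfect pairing. So as the bases vary, the $c_i$ range independently over $\GL_d(\F)$.

Therefore $G$ is a Galois group over $K$ if and only if $Z_0$ contains a tuple of invertible matrices. Such a tuple is a proper coloring of the graph by the non-zero elements of $\Lambda$.
\end{proof}

Together with Corollary \ref{cor np} this shows that the constructive inverse Galois problem over $K$ can be solved for all $G$ in time $\exp((\log N)^{O(1)})$ if and only if every problem in NP
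can be solved in quasi-polynomial time.

\section{Examples}\label{sec ex}

We compare Theorem \ref{thm lift} with two counts that can be obtained in other ways.

\begin{example}
Let $\mu_p\not\subset K$ and let $G$ be a $p$-group with $|G/\Phi(G)|=p^g$. Then $P=G$, and all modules $A_k$ are trivial, so $H^2(K,A_k)=0$ and every head is admissible. Heads are
surjections $K^\times\to G/P_2$, and the pro-$p$ completion of $K^\times$ is $\Z_p^{d+1}$. So the number of $G$-extensions is
\[
|\Phi(G)|^{d+1}\prod_{i=0}^{g-1}(p^{d+1}-p^i),
\]
which is Shafarevich's formula \cite{Sha47}. In particular, for odd $p$, Algorithm \ref{alg main} produces a polynomial of degree $n$ over $\Q_p$ for every
transitive $p$-group of degree $n$ with two generators. The order of such a group can exceed $p^{n/p}$, as $C_p\wr C_{n/p}$ shows.
\end{example}

\begin{example}
Let $K=\Q_3$ and let $G$ be the dihedral group of degree $3^r$ with $r\ge2$. Then $p^s=3$, $P$ is cyclic of order $3^r$, and $G/P_2=S_3$. The $S_3$-fields with quadratic
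character $\epsilon$ correspond to the lines in $H^1(K,\F_3(\epsilon))$. For the two characters $\epsilon$ that do not belong to $\Q_3(\mu_3)$ there is one line each, and there is no obstruction.
For the third there are four lines. The obstruction is then a linear map $H^1(K,\mu_3)\to H^2(K,\mu_3)$, which is surjective by Lemma \ref{lem h2}, so exactly one of the four is admissible.

Each $S_3$-field gives $6$ heads, and $c(P,\rho_2)$ is $9^{r-1}$ in the first two cases and $3\cdot9^{r-1}$ in the third. Dividing by $|\operatorname{Aut}G|=6\cdot9^{r-1}$, we find that $\Q_3$ has
exactly $1+1+3=5$ dihedral extensions of degree $3^r$ for every $r\ge2$. This agrees with class field theory over the three quadratic fields.
\end{example}

\end{document}
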